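\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Y{{\mathcal Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{A note on distances and symmetries of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Raz: $n$ points on an irreducible curve of bounded degree in $\R^D$ determine $\Omega(n^{4/3})$ distances, provided that the curve is not an algebraic helix.

We also reprove her theorem that among any $n$ points on a $d$-dimensional variety of bounded degree one can find $\Omega(n^{\frac{4}{9+12(d-1)}})$ points with no repeated distance.

Both proofs rest on the observation that large complete bipartite patterns of equal distances on a curve come from its symmetries. They need no theorem of Elekes--Szab\'o or Szemer\'edi--Trotter type, and no rigidity theory.
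\end{abstract}

\noindent {\bf AMS classification.} 52C10, 05D10.

\section{Introduction}

This note gives direct proofs of the two main theorems of Raz~\cite{Raz}. As in her paper, both are deduced from one statement about repeated distances on a curve (Theorem~\ref{core} below).

An {\it irreducible variety of dimension $d$ and degree $r$ in $\R^D$} will mean a set $V=V_\C\cap\R^D$, where $V_\C\subset\C^D$ is an irreducible variety of that dimension and degree. It is a {\it curve} if $d=1$. All implied constants depend only on $r$ and $d$, and never on $D$.

\paragraph{Distances on a curve.}
Erd\H os~\cite{Erd} asked how few distances $n$ points in the plane can determine. The answer lies between $\Omega(n/\log n)$, by Guth and Katz~\cite{GK}, and $O(n/\sqrt{\log n})$. Confining the points to curves usually forces many more. For two lines that are neither parallel nor orthogonal, Elekes and R\'onyai~\cite{ER} obtained a superlinear bound, which Sharir, Sheffer, and Solymosi~\cite{SSS} raised to $\Omega(n^{4/3})$. Pach and De Zeeuw~\cite{PdZ} proved the same bound for irreducible plane curves other than lines and circles. In higher dimensions, Charalambides~\cite{Char1} obtained $\Omega(n^{5/4})$ and identified the exceptional curves.

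\begin{defi}
An irreducible curve in $\R^D$ is an {\it algebraic helix} if it is a line, or if it is the image of a map
$$
t\mapsto(a_1e^{i\lambda_1t},\ldots,a_ke^{i\lambda_kt})\in\C^k=\R^{2k},
$$
where $\R^{2k}$ is embedded isometrically in $\R^D$, the numbers $a_j,\lambda_j$ are real, and the $\lambda_j$ are rational multiples of one another.
\end{defi}

\begin{theorem}[Raz~\cite{Raz}]\label{distances}
Let $\gamma\subset\R^D$ be an irreducible curve of degree $r$ that is not an algebraic helix. Then any $n\ge2$ points of $\gamma$ determine $\Omega(n^{4/3})$ distinct distances, where the implied constant depends only on $r$.
\end{theorem}

We prove this in Section~\ref{sec:distances}. As noted in~\cite{BER}, the later Elekes--Szab\'o estimate of Solymosi and Zahl~\cite{SZ} raises the exponent to $3/2$. That estimate builds on the machinery that we wish to avoid, and we do not pursue the improvement.

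\paragraph{Subsets with no repeated distance.}
Following Conlon, Fox, Gasarch, Harris, Ulrich, and Zbarsky~\cite{CF}, let $h_{2,d,r}(n)$ be the largest $t$ with the following property: among any $n$ points on an irreducible variety of dimension $d$ and degree $r$, some $t$ points determine $\binom t2$ different distances. They proved that $h_{2,d,r}(n)=\Omega(n^{1/(3d)})$, and Raz improved the exponent.

\begin{theorem}[Raz~\cite{Raz}]\label{subsets}
If $d$ and $r$ are positive integers, then
$$
h_{2,d,r}(n)=\Omega\left(n^{\frac4{9+12(d-1)}}\right).
$$
\end{theorem}

We prove this in Section~\ref{sec:subsets}.

\paragraph{The common ingredient.}
Both theorems come down to showing that, unless $\gamma$ is an algebraic helix, $n$ points of $\gamma$ form only $O(n^{8/3})$ quadruples with $\|p-q\|=\|p'-q'\|$. Raz starts from the theorem of Raz, Sharir, and De Zeeuw~\cite{RSdZ}, a quantitative form of the Elekes--Szab\'o theorem~\cite{ES}. In its exceptional case she solves a differential equation for the distance function. She then recognizes the helix through the flexible frameworks of~\cite{Char1} and a theorem of D'Angelo and Tyson~\cite{DAT}.

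We argue as follows. Suppose that $\|p-q\|=\|p'-q'\|$ whenever $(p,p')$ and $(q,q')$ are taken from two large sets of pairs of points of $\gamma$. Linear algebra gives affine maps $f,g$ with $p'=f(p)$ and $q'=g(q)$. By B\'ezout's inequality, $\|x-y\|=\|f(x)-g(y)\|$ then holds for {\it all} $x,y\in\gamma$. Now we may put $x=y$, which gives $f=g$, so $f$ is an isometry, and in fact a symmetry of $\gamma$. A curve with many symmetries is an algebraic helix. For every other curve, cutting space into parallel slabs and counting pairs gives the bound. The outside tools are standard degree bounds, Milnor's bound on connected components, and the closed subgroup theorem.

The closest earlier argument is that of Pach and De Zeeuw~\cite{PdZ} in the plane. From it we take the auxiliary curves $C_u$ below, and the idea that their common components should be explained by symmetries. Baer-Erenfeld and Raz~\cite{BER} pass from bipartite frameworks to symmetries in $\R^D$ for curves that lie in no quadric, using~\cite{RSdZ} and the rigidity theory of Bolker and Roth~\cite{BR}. Subtracting distance equations to obtain an affine map is a familiar step; see, e.g., \cite[Section~3]{RS}. The slab count is a variant of the one in Solymosi and De Zeeuw~\cite[Section~2]{SdZ}, where earlier uses are cited. Our contribution is Lemma~\ref{rigid}, whose substitution $x=y$ treats all curves in all dimensions at once, and the resulting direct proof of Theorem~\ref{core}. The deductions in Sections~\ref{sec:distances} and~\ref{sec:subsets} follow \cite{Char2,CF,Raz}, and are included for completeness.

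\section{Preliminary results}\label{sec:pre}

\subsection{Standard tools}

The degree of a complex affine variety is understood as the sum of the degrees of its irreducible components. We use four classical facts.

\begin{itemize}
\item[(A)] B\'ezout's inequality~\cite{Heintz}: complex affine varieties satisfy $\deg(X\cap X')\le\deg X\cdot\deg X'$. In particular, a polynomial of degree at most $e$ with more than $er$ zeros on an irreducible curve of degree $r$ vanishes on that curve.
\item[(B)] An irreducible complex affine variety of degree $r$ is the common zero set of polynomials of degree at most $r$~\cite{Heintz}.
\item[(C)] A subset of $\R^N$ defined by polynomial equations of degree at most $e$ has at most $e(2e-1)^{N-1}$ connected components~\cite{Milnor}.
\item[(D)] A closed subgroup of ${\rm GL}_N(\R)$ is either discrete or contains a nontrivial one-parameter subgroup~\cite[Chapter~3]{Hall}.
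\end{itemize}

For Theorem~\ref{subsets} we need one more result. A set of real numbers is a {\it Sidon set} if no positive difference occurs in it twice.

\begin{lemma}[Koml\'os, Sulyok, and Szemer\'edi~\cite{KSS}]\label{sidon}
Any $n$ real numbers include a Sidon set of size $\Omega(n^{1/2})$.
\end{lemma}

This is proved in \cite{KSS} for positive integers, and the real case reduces to that one (compare~\cite{Raz}). Indeed, for a finite set $X\subset\R$, choose a $\Q$-linear map from the rational span of $X$ to $\Q$ that is injective on $X$. Scale and translate the image of $X$ into the positive integers. The preimage in $X$ of a Sidon set is then a Sidon set.

\subsection{Repeated distances and symmetries of a curve}

Let $\gamma=\gamma_\C\cap\R^D$ be an irreducible curve of degree $r$. Write $\rho(x,y):=\sum_j(x_j-y_j)^2$ for $x,y\in\C^D$, and for a finite set $P\subset\R^D$ put
$$
Q(P):=\{(p,p',q,q')\in P^4\mid \rho(p,q)=\rho(p',q')\}.
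$$

Our theorems are trivial if $|\gamma|=O(1)$, so suppose that $|\gamma|>r$. By (A), every linear equation that holds on $\gamma$ holds on $\gamma_\C$. We may therefore replace $\R^D$ by the affine span of $\gamma$. Then, again by (A),
\begin{equation}\label{plane}
\text{every hyperplane contains at most $r$ points of $\gamma$.}
\end{equation}
Thus any $r+1$ points of $\gamma$ affinely span $\R^D$, and so $D\le r$. Now (B) and (C) show that $|\gamma|=O(1)$ if $\gamma$ is finite. {\it From here on, our curves are infinite and satisfy \eqref{plane}.}

For $p\in\gamma$, the function $\rho(p,\cdot)$ is zero at $p$ and positive on the rest of $\gamma$. Hence, by (A),
\begin{equation}\label{sphere}
\text{$\rho(p,\cdot)$ takes each value at most $2r$ times on $\gamma_\C$.}
\end{equation}
A {\it symmetry} of $\gamma$ is an isometry $f$ of $\R^D$ with $f(\gamma)=\gamma$. Applying (A) to the irreducible curves $\gamma_\C$ and $f(\gamma_\C)$, we see that
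\begin{equation}\label{sym}
\text{an isometry that maps more than $r^2$ points of $\gamma$ into $\gamma$ is a symmetry.}
\end{equation}

\begin{lemma}\label{rigid}
Let $U,W\subset\gamma\times\gamma$ be finite sets, each with more than $K:=4r^3$ elements. Suppose that
$$
\rho(p,q)=\rho(p',q')\qquad\text{for all $(p,p')\in U$ and $(q,q')\in W$.}
$$
Then $\gamma$ has a symmetry $f$ such that $f(p)=p'$ for all $(p,p')\in U$.
\end{lemma}

\begin{proof}
Fix $(p_0,p_0')\in U$ and $(q_0,q_0')\in W$, and let $A$ and $B$ be the sets of first entries of the pairs in $U$ and $W$. For a given $p$, the equation $\rho(p,q_0)=\rho(p',q_0')$ leaves at most $2r$ choices for $p'$, by \eqref{sphere}. So $|A|>2r^2$, and likewise $|B|>2r^2$.

Since $\rho(p,q_0)+\rho(p_0,q)-\rho(p,q)-\rho(p_0,q_0)=2\langle p-p_0,q-q_0\rangle$, we have
\begin{equation}\label{inner}
\langle p-p_0,\,q-q_0\rangle=\langle p'-p_0',\,q'-q_0'\rangle
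\qquad\text{for all $(p,p')\in U$ and $(q,q')\in W$.}
\end{equation}
By \eqref{plane}, both $A$ and $B$ affinely span $\R^D$, so the $U\times W$ matrix with entries \eqref{inner} has rank $D$. Hence some $D$ of the vectors $q'-q_0'$ form a basis of $\R^D$. Solving the corresponding $D$ equations \eqref{inner} for $p'$, we obtain an affine map $f:\R^D\to\R^D$ with $p'=f(p)$ for all $(p,p')\in U$. In the same way, there is an affine map $g$ with $q'=g(q)$ for all $(q,q')\in W$.

The equation
$$
\rho(x,y)=\rho(f(x),g(y))
$$
has degree at most two and holds on $A\times B$. As $|A|,|B|>2r$, applying (A) in one variable and then in the other shows that it holds on $\gamma\times\gamma$. Putting $x=y$ gives $f=g$ on $\gamma$. So the affine map $f$ preserves distances on the spanning set $\gamma$, and is therefore an isometry. It maps $A$ into $\gamma$, so it is a symmetry by \eqref{sym}.
\end{proof}

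\begin{lemma}\label{group}
Either $\gamma$ has $O(1)$ symmetries, or $\gamma$ is a line, or, in suitable Cartesian coordinates $\R^D=\C^k$, the curve $\gamma$ is the image of
\begin{equation}\label{helix}
\alpha(t)=(a_1e^{i\lambda_1t},\ldots,a_ke^{i\lambda_kt}),
\qquad a_j>0,\quad \lambda_j\in\Z,\quad 1\le\lambda_j\le r/2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sym}, the map $x\mapsto Mx+c$ is a symmetry if and only if $M^TM=I$ and $Mx+c\in\gamma$ for every $x\in\gamma$. By (B), these conditions are equations of degree at most $\max\{2,r\}$ in the $D^2+D$ entries of $M$ and $c$. So the symmetries form a closed subgroup of ${\rm GL}_{D+1}(\R)$, which has $O(1)$ connected components by (C). If this group is discrete, we are done.

Otherwise, by (D), it contains the flow of a nonzero vector field $x\mapsto Sx+w$ with $S$ skew-symmetric. Move the origin so that $w\in\ker S$, and bring $S$ to block diagonal form. Then $\R^D=\C^k\times\R^{D-2k}$, and the flow is
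$$
(z_1,\ldots,z_k,y)\mapsto(e^{i\lambda_1t}z_1,\ldots,e^{i\lambda_kt}z_k,\,y+tw),\qquad\lambda_j>0.
$$
By \eqref{plane}, some point of $\gamma$ has all $z_j\ne0$. After rotating each $z_j$ and translating $y$, this point is $(a_1,\ldots,a_k,0)$ with $a_j>0$. Its orbit $\alpha(t)$ is an infinite subset of $\gamma$, and so spans $\R^D$. If $k=0$, this means that $D=1$ and $\gamma$ is a line.

Let $k\ge1$. The points $\alpha(2\pi\ell/\lambda_1)$, for $\ell\in\Z$, lie in the hyperplane ${\rm Im}\,z_1=0$, so two of them coincide. Hence all ratios $\lambda_j/\lambda_1$ are rational and $w=0$, which forces $D=2k$. Rescale $t$ so that the $\lambda_j$ are positive integers with greatest common divisor $1$.

To see that the orbit is all of $\gamma$, choose integers $c_j$ with $\sum c_j\lambda_j=1$. Put $\zeta:=\prod(z_j/a_j)^{c_j}$, reading a negative power as the corresponding positive power of the conjugate. Then $\zeta$ is a polynomial in the real coordinates, and $\zeta(\alpha(t))=e^{it}$. The equations $|\zeta|^2=1$ and $z_j=a_j\zeta^{\lambda_j}$ hold on the orbit, and so on $\gamma$, by (A). Thus each point of $\gamma$ equals $\alpha(t)$ for exactly one $t\in[0,2\pi)$. Finally, the hyperplane ${\rm Im}\,z_j=0$ contains $2\lambda_j$ points of $\gamma$, so $2\lambda_j\le r$.
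\end{proof}

The next theorem takes the place of \cite[Theorem~2.6]{Raz}.

\begin{theorem}\label{core}
For an irreducible curve $\gamma$ of degree $r$, at least one of the following is true.\\
(i) Every set $P$ of $n$ points of $\gamma$ satisfies $|Q(P)|=O(n^{8/3})$.\\
(ii) The curve $\gamma$ is a line or has the form \eqref{helix}. In particular, it is an algebraic helix.
\end{theorem}

\begin{proof}
By Lemma~\ref{group}, it suffices to prove (i) when $\gamma$ has $O(1)$ symmetries. For $u=(p,p')\in P^2$, let
$$
C_u:=\{(x,x')\in\gamma_\C\times\gamma_\C\mid\rho(p,x)=\rho(p',x')\}.
$$
This variety has dimension at most one, by \eqref{sphere}, and degree at most $2r^2$, by (A). For $u,v\in P^2$, the conditions $v\in C_u$ and $u\in C_v$ are equivalent, and $|Q(P)|$ is the number of pairs $(u,v)$ that satisfy them.

\medskip\noindent{\it Removing repeated components.}
Call $u=(p,p')$ {\it ordinary} if no symmetry maps $p$ to $p'$. Only $O(n)$ pairs $u$ are not ordinary, and by \eqref{sphere} each of them contributes at most $2rn$ to $|Q(P)|$. The irreducible components of the varieties $C_u$ that contain at most $K$ points of $P^2$ also contribute $O(n^2)$ in total.

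Let $\Y$ be the set of irreducible curves $Y$ that contain more than $K$ points of $P^2$ and are components of $C_u$ for some ordinary $u$. For each $Y\in\Y$, choose one such $u$ and call it $u(Y)$. At most $K$ pairs $u\in P^2$ satisfy $Y\subset C_u$. Otherwise Lemma~\ref{rigid}, with $U$ the set of these pairs and $W=Y\cap P^2$, would show that $u(Y)$ is not ordinary. Therefore
\begin{equation}\label{reduce}
|Q(P)|\le O(n^2)+K\sum_{Y\in\Y}|Y\cap P^2|.
\end{equation}

\noindent{\it Cutting into slabs.}
Put $b:=\lceil n^{1/3}\rceil$ and $s:=\lceil n/b\rceil$. Choose $s-1$ parallel hyperplanes that avoid $P$ and cut $\R^D$ into $s$ open slabs, each with at most $b$ points of $P$. A {\it cell} is a product of two slabs, so there are $s^2$ cells in $\R^{2D}$.

We claim that, for each $v\in P^2$, the set $C_v\cap\R^{2D}$ meets only $O(s)$ cells. By \eqref{plane} and \eqref{sphere}, it has at most $4r^2s$ points $(x,x')$ with $x$ or $x'$ on a cutting hyperplane. Each such point lies on the boundary of at most four cells. Any other cell that meets $C_v\cap\R^{2D}$ contains a whole connected component of it, and by (B) and (C) there are $O(1)$ such components. This proves the claim.

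\medskip\noindent{\it Counting.}
For $v\in P^2$ and a cell $\tau$, let $m(v,\tau)$ be the number of curves $Y\in\Y$ with $v\in Y$ and $u(Y)\in\tau$. For such a curve we have $v\in C_{u(Y)}$, and hence $u(Y)\in C_v\cap\tau$. By the claim, only $O(n^2s)$ of the numbers $m(v,\tau)$ are nonzero.

A cell $\tau$ contains at most $b^2$ points of $P^2$, so $O(b^2)$ curves have $u(Y)\in\tau$. By (A), any two of these distinct irreducible curves share at most $4r^4$ points. Thus $\sum_v\binom{m(v,\tau)}2=O(b^4)$ for each $\tau$. Since $m\le1+\binom m2$ for every positive integer $m$, we get
$$
\sum_{Y\in\Y}|Y\cap P^2|=\sum_{v,\tau}m(v,\tau)=O(n^2s+s^2b^4)=O(n^{8/3}).
$$
Together with \eqref{reduce}, this gives (i).
\end{proof}

\section{Distinct distances on a curve}\label{sec:distances}

\begin{proof}[Proof of Theorem~\ref{distances}]
Let $P$ be a set of $n$ points of $\gamma$, and let $\Delta$ be the set of nonzero distances that it determines. For $\delta\in\Delta$, let $n_\delta$ count the ordered pairs of points of $P$ at distance $\delta$. As $\gamma$ is not an algebraic helix, Theorem~\ref{core}(i) holds. The Cauchy--Schwarz inequality gives
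$$
n^2(n-1)^2=\Big(\sum_{\delta\in\Delta}n_\delta\Big)^2\le|\Delta|\sum_{\delta\in\Delta}n_\delta^2\le|\Delta|\,|Q(P)|=O\big(|\Delta|\,n^{8/3}\big),
$$
and so $|\Delta|=\Omega(n^{4/3})$.
\end{proof}

\section{Subsets with no repeated distance}\label{sec:subsets}

\subsection{The case of curves}

We use the usual deletion argument, as in \cite{Char2,CF,Raz}. An {\it isosceles triple} is a triple $(p,q,q')$ of distinct points with $\rho(p,q)=\rho(p,q')$.

\begin{lemma}\label{delete}
Let $P\subset\R^D$ have $n$ points, and let $1\le t\le n$ and $L\ge1$. Suppose that $P$ has at most $Ln^3/t^2$ isosceles triples, and that at most $Ln^4/t^3$ members of $Q(P)$ consist of four distinct points. Then $P$ has a subset of size at least $t/(4L)$ with no repeated distance.
\end{lemma}

\begin{proof}
Put $\varepsilon:=1/(2L)$, and keep each point independently with probability $\varepsilon t/n$. Then delete one point from each surviving triple or quadruple of the two kinds in the statement. What remains has no repeated distance, and its expected size is at least $\varepsilon t-L\varepsilon^3t-L\varepsilon^4t\ge\varepsilon t/2$.
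\end{proof}

\begin{theorem}\label{curves}
We have $h_{2,1,r}(n)=\Omega(n^{4/9})$.
\end{theorem}

\begin{proof}
Let $P$ be a set of $n$ points on an irreducible curve $\gamma$ of degree $r$. By \eqref{sphere}, $P$ has at most $2rn^2$ isosceles triples. So in case (i) of Theorem~\ref{core} we may apply Lemma~\ref{delete} with $t=n^{4/9}$ and $L=O(1)$.

If $\gamma$ is a line, we apply Lemma~\ref{sidon}. If $\gamma$ has the form \eqref{helix}, then at least $n/r$ points of $P$ have their parameters in one interval of length $2\pi/r$. For $t,t'$ in this interval we have $\lambda_j|t-t'|\le\pi$, so
$$
\rho(\alpha(t),\alpha(t'))=\sum_{j=1}^k2a_j^2\big(1-\cos(\lambda_j(t-t'))\big)
$$
is a strictly increasing function of $|t-t'|$. Lemma~\ref{sidon}, applied to these parameters, gives $\Omega(n^{1/2})$ points with no repeated distance.
\end{proof}

\subsection{Proof of Theorem~\ref{subsets}}

We use the induction on $d$ from~\cite{CF}, with Theorem~\ref{curves} as the base case. Let $P$ be a set of $n$ points on an irreducible variety $V$ of dimension $d\ge2$ and degree $r$. Put
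$$
e_d:=\tfrac94+3(d-1),\qquad t:=n^{1/e_d},\qquad m:=n/t^3=t^{e_{d-1}}.
$$
We must find $\Omega(t)$ points of $P$ with no repeated distance.

Suppose that some sphere of positive radius, centered at a point of $P$, contains at least $m$ points of $P$. Its equation fails at the center, which lies in $V$. By (A), this equation therefore cuts $V_\C$ in at most $2r$ irreducible varieties, each of dimension $d-1$ and degree at most $2r$. One of them contains at least $m/(2r)$ points of $P$. By induction, $\Omega(m^{1/e_{d-1}})=\Omega(t)$ of these points have no repeated distance.

If there is no such sphere, then $P$ has at most $n^2m\le n^3/t^2$ isosceles triples, and at most $n^3m=n^4/t^3$ members of $Q(P)$ consist of four distinct points. Lemma~\ref{delete} completes the proof. \hfill\qed

\end{document}
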